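# Long-Range Alternating Dimer Order in the Spin-Orbital Chain with Unequal Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the SU(2)×SU(2) spin-orbital chain spontaneously forms alternating spin and orbital dimers throughout an unbounded region of its phase diagram. The region contains every fixed $J_2/K\ge\ln2-\frac14$ at sufficiently large $J_1/K$, and extends to $J_2/K\sim(J_1/K)^{1/5-\varepsilon}$. We determine the exponents of both order parameters and of the condensation energy. The orbital ferromagnet is shown to give way to dimer order at a distance $(J_1/K)^{-1/3+o(1)}$ below $J_2/K=\ln2-\frac14$. The proof needs neither an exact ground state nor positive statistical weights for the coupled system.

---

In Mott insulators with orbital degeneracy, the exchange between two spins depends on the orbital state of the bond, and conversely [1]. Each degree of freedom can therefore act as a Peierls distortion for the other. Pati, Singh and Khomskii [2] found numerically that in one dimension this produces a phase of alternating spin and orbital singlets, and proposed it for Na₂Ti₂Sb₂O. Here we establish this order rigorously in a regime far from any point where the dimerized state is known exactly.

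The Hamiltonian is

$$H=\sum_j\big[J_1\,\vec S_j\cdot\vec S_{j+1}+J_2\,\vec T_j\cdot\vec T_{j+1}+K(\vec S_j\cdot\vec S_{j+1})(\vec T_j\cdot\vec T_{j+1})\big],\tag1$$

with $S=T=\frac12$ and $K>0$. We set $K=1$.

Later work showed that the critical line of Ref. [2] is part of an extended gapless phase [3,4]. The dimerized phase has been studied by series expansions [5], and at weak coupling by bosonization [6]. Yamashita, Shibata and Ueda [4] obtained the asymptote $J_2=\ln2-\frac14$ of its boundary from first-order perturbation theory, and noted that this approach does not apply on the dimerized side. To our knowledge, the order has been proved only at the Kolezhuk–Mikeska point $J_1=J_2=\frac34$ [7], and in the small neighborhood of it reached by general stability theorems [8]. Proofs based on loop representations [9] concern the opposite sign of the quartic term or large symmetry groups.

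Let $x_0=\ln2-\frac14$, so that $-x_0$ is the energy per site of the Heisenberg chain [10]. Define

$$\sigma_j=-\vec S_j\cdot\vec S_{j+1}-x_0,\qquad \tau_j=-\vec T_j\cdot\vec T_{j+1}-x_0 .$$

Both have norm less than one, and adding $\ln 2$ turns them into singlet projectors. Up to a constant,

$$H=\sum_j(-u\sigma_j-v\tau_j+\sigma_j\tau_j),\qquad u=J_1-x_0,\quad v=J_2-x_0 .\tag2$$

For a periodic state, with a bar denoting the average over $j$, put

$$e_S=-\overline{\langle\sigma_j\rangle}\ge0,\qquad D_S=\overline{(-1)^j\langle\sigma_j\rangle},$$

and define $e_T$ and $D_T$ in the same way from $\tau_j$. A *ground state* is a state of the infinite chain that is invariant under translation by two sites and has the minimal energy per site $e_0$. Every ground state is a mixture of ones that are ergodic under this translation. The natural scales are

$$w=\max(v,u^{-1/3}),\quad d_S=(u^3w)^{-1/8},\quad d_T=(uw^3)^{-1/8},\quad g=(uw)^{-1/2}.\tag3$$

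They satisfy $d_T\le1$ and $g=d_Sd_T=ud_S^4=wd_T^4=u^{-1/3}d_T^{4/3}$.

Our result is the following. *Fix $\varepsilon>0$ and let $u$ be sufficiently large. If*

$$-u^{-1/3-\varepsilon}\le v\le u^{1/5-\varepsilon},\tag4$$

*then every ergodic ground state breaks translation symmetry, and*

$$D_SD_T<0,\qquad |D_S|=d_S\,u^{o(1)},\qquad |D_T|=d_T\,u^{o(1)},\qquad e_0=-g\,u^{o(1)},\tag5$$

*uniformly in $v$ as $u\to\infty$. If instead $v\le-u^{-1/3+\varepsilon}$, the orbitals are fully ferromagnetic in every ground state.*

The same holds with spins and orbitals interchanged. The inequality $D_SD_T<0$ says that spin and orbital singlets prefer opposite bonds. By ergodic decomposition, translation-invariant ground states in the region (4) have long-range dimer correlations.

The exponents are those of a mutual spin-Peierls instability. Minimizing $uD_S^4+wD_T^4+D_SD_T$, with the Cross–Fisher quartic stiffness [11], gives the scales (3). Related mean-field pictures have been used for other spin-orbital chains [12]. A variational energy cannot establish long-range order, however, because a dilute gas of domain walls would destroy the order at an arbitrarily small energy density. We therefore show that a single wall costs energy, and that it cannot avoid this cost by spreading out.

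Below, $C$ denotes constants and $\nu>0$ an arbitrarily small exponent. We write $\lesssim$ for an inequality that holds up to a factor $u^{o(1)}$.

We use two general tools. The first is reflection positivity [13]. The quartic term has the wrong sign for it, so we apply it only across spin bonds. Divide a chain into segments $s_i$. A segment may carry orbitals and any time-reversal-invariant Hamiltonian, but neighboring segments interact only through $-J\sigma_j$, with a common $J>0$. Let $\mathcal E(s)$ be the energy per segment of the infinite chain in which $s$ alternates with its mirror image. Then the ground-state energies obey

$$E\ge\textstyle\sum_i\mathcal E(s_i)-J\quad\text{for an open chain},\tag{6a}$$

$$E\le2k\,\mathcal E(s)\quad\text{for a ring of $k$ mirror pairs},\tag{6b}$$

$$E\ge\textstyle\sum_i\mathcal E(s_i)+E_{2m}\quad\text{for a ring closed by $2m$ bare spins}.\tag{6c}$$

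Here $E_{2m}$ is the energy of the uniform ring of $2m$ spins.

To see this, assign the constant $Jx_0$ of each joining bond to a segment and expand $e^{-\beta H}$ in the rest of the bond. Each insertion is $J\sum_a(iS^a_j)(iS^a_{j+1})$. The trace factorizes into kernels $X_s$, whose two arguments are the lists of insertion times and indices on the left and right. These kernels are Hilbert–Schmidt operators. They are real by time reversal, and the mirror segment has kernel $X_s^{T}$. Hence $-\beta^{-1}\ln\|X_s\|\to\mathcal E(s)$ as $\beta\to\infty$.

An open chain gives the matrix element of $\prod X_{s_i}$ between empty lists, and a ring gives the trace. With $X_0$ the kernel of a bare spin, Eqs. (6) follow respectively from

$$\|\textstyle\prod X_{s_i}\|\le\prod\|X_{s_i}\|,\qquad \mathrm{Tr}(XX^T)^k\ge\|X\|^{2k},\qquad \mathrm{Tr}(AX_0^{2m})\le\|A\|\,\mathrm{Tr}X_0^{2m}.$$

The second tool is a weak measurement, a version of the IMS localization formula [14]. Measure an observable $\mu$ with Kraus operators proportional to $e^{-(\mu-x)^2/4\rho^2}$. The outcome $x$ is $\mu$ plus Gaussian noise of variance $\rho^2$, so the variance of $\mu$ that remains is on average at most $\rho^2$. Averaged over outcomes, the measurement conjugates an operator $A$ by $e^{is\mu}$, with $s$ Gaussian of variance $1/4\rho^2$. Therefore

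$$|\Delta\langle A\rangle|\le\frac{\|[\mu,[\mu,A]]\|}{8\rho^2}\le\frac{Ca}{\ell\rho^2}.\tag7$$

The last bound holds when $\mu$ is an average of bounded bond terms over $\ell$ sites and $A$ is a sum of bond terms of norm at most $a$. For several commuting $\mu$ the errors add.

We also need two properties of a single Heisenberg chain. On an even ring of $L$ spins, with total momentum $k$,

$$\mathcal H\equiv-\sum_j\sigma_j+\frac{3}{2L-2}\ \ge\ \frac\pi2|\sin k| .\tag8$$

If $-G(\delta)$ is the energy per site of $-\sum_j[1+(-1)^j\delta]\sigma_j$, then $G$ is even and convex, and

$$G(\delta)=|\delta|^{4/3+o(1)}\qquad(\delta\to0).\tag9$$

These are the des Cloizeaux–Pearson threshold [15] and the Cross–Fisher law [11]. We need them as rigorous bounds, and derive them near the end.

A first consequence is that for $|f_j|\le y\ll1$,

$$\pm\sum_jf_j\sigma_j\le\mathcal H+C_\nu\,(Ly^{4/3-\nu}+1/L).\tag{10}$$

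Indeed, split the bonds into four groups according to parity and half of the ring, and give each group a quarter of $-\sum\sigma_j$. Then apply (6c) with two-site segments, using (9) for the segments and (8) for the bare spins.

A modulation with no staggered component gains much less than (10) allows. Take $J=1$ and a segment of $2r$ spins with couplings $1+f_j$, where $|f_j|\le t\ll1$ and $\sum(-1)^jf_j=0$. We claim that

$$\mathcal E(s)/r\ge-C_\nu\,t^{8/5-\nu}r^{2/5}.\tag{11}$$

For $r>t^{-2/3+2\nu}$ this follows from (10) and (6b), after renaming $\nu$.

For smaller $r$, take a ring of mirror pairs whose length $L$ is within a factor two of $t^{-4/5}r^{-1/5}$. Removing the mean of $f_j$ bounds its Hamiltonian below by $\mathcal H/2-V-C/L$. Here $V$ transfers only momenta at least $\pi/2r$ away from $0$ and $\pi$. By (8), states with $\mathcal H\le1/2r$ have momenta within $1/2r$ of $0$ or $\pi$, so $V$ has no matrix elements among them.

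Equation (10) with $y=(rL)^{-3/4}$ gives $\pm V\le\alpha(\mathcal H+b)$, where $\alpha=2t/y$ and $b=C_\nu t^{-\nu}/r$. Put $B=1+2br$. Our restriction on $r$ gives $\alpha B\le\frac14$ for small $t$. For a unit vector, let $a_l$ and $a_h$ be the norms of $(\mathcal H+b)^{1/2}$ applied to its components below and above $1/2r$. Then $a_l^2\le B/r$, and

$$\langle\mathcal H/2-V\rangle\ge\frac{a_h^2}{2B}-\alpha a_h^2-2\alpha a_la_h\ge-\frac{4\alpha^2B^2}{r}.$$

The energy per site is thus at least $-C[B^2t^2(rL)^{1/2}+L^{-2}]$. With our choice of $L$, (6b) gives (11).

Consider now the ferromagnetic side. With $Q_j=\tau_j+\ln2$ and $U=u+\ln2$, Eq. (2) becomes

$$H=\sum_j(-U\sigma_j+\sigma_jQ_j-vQ_j+v\ln2).$$

Pair half of the first term with $\sigma_jQ_j$ on the even bonds, and the other half with the odd bonds. Within each half the $Q_j$ commute and can be replaced by $0$ or $1$. Equation (6a) with two-site segments bounds the energy per site below by

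$$v\ln2+\Big[-v-(U-1)\,G\Big(\frac1{U-1}\Big)\Big]\overline{\langle Q_j\rangle}.$$

The orbital ferromagnet attains $v\ln2$. By (9) the bracket is positive for $v\le-u^{-1/3+\varepsilon}$, so $\langle Q_j\rangle=0$ in every ground state. This proves the last assertion of the theorem.

We turn to the region (4), where we may assume $\varepsilon<\frac15$. By convexity, a ground state of the alternating spin chain has $G(\delta)\le|D_S|\delta\le G(2\delta)$ and $e_S\le G(2\delta)$. A product of such states for spins and orbitals, dimerized oppositely, has energy

$$ue_S+ve_T+e_Se_T-|D_SD_T|.$$

Choose the two alternations to be $(d_Su^{-\nu})^3$ and $(d_Tu^{-\nu})^3$. The last term is then $gu^{-2\nu+o(1)}$, and the others are at most $gu^{-4\nu+o(1)}$. Since $\nu$ is arbitrary,

$$-e_0\gtrsim g.\tag{12}$$

For lower bounds we coarse-grain. Put $\gamma=\varepsilon/20$, fix any $0<\kappa\le\gamma/2$, and set $\theta=d_Tu^{-\kappa}$. Choose powers of two $R$ and $n$, with $R$ within a factor two of $u^{-10\gamma}d_S^{-2}$ and $2/\theta\le n<4/\theta$. Let $c=R/n$. From (4), for large $u$,

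$$R\ge u^{10\gamma}\,\frac{1+w}{g}\ge u^{10\gamma}d_T^{-4},\qquad c\ge u^{9\gamma}d_T^{-3}.\tag{13}$$

Divide the chain into cells of $c$ sites. Each cell carries the variable $c^{-1}\sum(-1)^j\tau_j$, summed over its internal bonds. These variables all commute.

For a block of $n$ cells, let $M$ be the mean of its cell variables. Let $\tilde M$ and $N$ be the sums $R^{-1}\sum(-1)^j\tau_j$ and $R^{-1}\sum(-1)^j\sigma_j$ over the internal bonds of the block. Note that $\|M-\tilde M\|\le1/c$.

Three estimates now hold in any state of period $R$. First, let $F$ be a Hermitian operator on the orbitals of a block, with $\|F\|\le2$. For $u'\ge2$,

$$u'e_S+\langle FN\rangle\ge-u'\langle G(F/u')\rangle-C/R.\tag{14}$$

To see this, diagonalize the copies of $F$ and use (6a) with the blocks as segments. Each reflected chain differs from an alternating chain in one bond per block.

Second, let $I$ be an interval of $r\le R$ bonds, and let $h=r^{-1}\sum_I\pm(-1)^j\tau_j$, where the sign $\pm$ changes at most once. Then

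$$\langle h^2\rangle\lesssim e_I^{1/2},\qquad e_I\equiv-\frac1r\sum_I\langle\tau_j\rangle+\frac Cr .\tag{15}$$

An open alternating chain has energy at least $-rG(\lambda)-C$ for $0\le\lambda\le1$. We may thus fix $C$ so that $e_I\ge\lambda|\langle h\rangle|-G(\lambda)+1/r$ in every state. Optimizing over $\lambda$ gives $\langle h\rangle^2\lesssim e_I^{1/2}$. Now measure $h$ with $\rho^2=1/r$. By (7) this changes the mean of $e_I$ by $O(1/r)$, and it leaves a mean variance of at most $1/r$. Applying the bound to each outcome and using concavity proves (15).

Third, the quartic term acts essentially only through the block averages:

$$\big|\,\overline{\langle\sigma_j\tau_j\rangle}-\langle MN\rangle\big|\le u^{-\gamma}(ue_S+we_T+g).\tag{16}$$

For each dyadic interval $I$ in a block, of length $r=2,4,\dots,R$, let $\phi_I(j)$ equal $(-1)^j$ on its first half and $-(-1)^j$ on its second. Put $h_I=r^{-1}\sum\phi_I(j)\tau_j$. The Haar expansion gives, for each block,

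$$\sum_j\sigma_j\tau_j=R\tilde MN+\sum_Ih_I\sum_{j\in I}\phi_I(j)\sigma_j+O(1).$$

At each length, divide the intervals into two families by taking every other one. Within a family the $h_I$ commute, and the patterns $\phi_I$ have no staggered component. Put $u_1=u^{1-2\gamma}$. By (6a), (11) and (15), the contribution of one family per site is bounded in modulus by $u_1e_S$ plus a term

$$\lesssim u_1^{-3/5}r^{2/5}(e_T+1/r)^{2/5}\lesssim u^{-3/5+2\gamma}+u^{-2\gamma}we_T+u^{-1+4\gamma}(R/w)^{2/3}.$$

The last step uses $r\le R$ and Young's inequality. The first term on the right is at most $gu^{-8\gamma}$ by (4). The third is at most $2gu^{-8\gamma/3}$ by the choice of $R$.

Similarly, (13) and (14) bound $|\langle(\tilde M-M)N\rangle|$ by $u_1e_S+gu^{-2\gamma}$. There are $O(\ln u)$ contributions in all, and (16) follows.

Write $\Phi(m)=uG(m/u)$. Combining (16) with (14) at $u'=u/2$, the energy per site $e$ of any state of period $R$ satisfies

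$$e\ge\tfrac14ue_S+(v-u^{-\gamma}w)e_T-\tfrac12\langle\Phi(2M)\rangle-2u^{-\gamma}g.\tag{17}$$

Either $v=w$, or else $w=g$ and $v\ge-u^{-\varepsilon}g$. In both cases the second term of (17) exceeds $-2u^{-\gamma}g$, and it also exceeds $\frac12we_T-g$.

Equations (9), (13) and (15) give $\langle\Phi(2M)\rangle\lesssim u^{-1/3}(e_T+d_T^4)^{1/3}$. Young's inequality then yields $e\ge\frac14(ue_S+we_T)-gu^{o(1)}$. Together with (12), this shows that in a ground state

$$e_0=-gu^{o(1)},\qquad ue_S+we_T\lesssim g.\tag{18}$$

Since $\lambda|D_S|\le e_S+G(\lambda)$, the choice $\lambda=d_S^3$ gives $|D_S|\lesssim d_S$. In the same way $|D_T|\lesssim d_T$.

Equation (17) also shows that undimerized blocks are expensive. We have $\Phi(2\theta)\lesssim gu^{-4\kappa/3}$ and $\Phi(2)\le2$. Using (12), every state of period $R$ obeys

$$e+\mathrm{Prob}(|M|>\theta)\ge e_0+2gu^{-\kappa}.\tag{19}$$

We next convert this statement about densities into one about individual walls, at all length scales. A level-$k$ cell is an aligned group of $2^k$ cells. A level-$k$ window $W$ consists of $n$ consecutive level-$k$ cells, and $M_W$ is the mean of all its cell variables. Put

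$$\theta_0=\theta,\qquad \eta_k=2^{-k/8}\theta/50,\qquad \theta_{k+1}=\theta_k-2\eta_k,$$

so that $\theta_k>\theta/2\ge1/n$.

Let $H_L$ be the Hamiltonian of an open chain. We claim that for every family of disjoint level-$k$ windows,

$$H_L-Le_0+C_0\ge\sum_W\big[\Delta_k\mathbf 1(|M_W|\le\theta_k)-\Gamma_k\mathbf 1(|M_W|>\theta_k)\big].\tag{20}$$

Here $\Delta_0=Rgu^{-\kappa}$, $\Gamma_0=R$, and $\Delta_k\ge\Delta_0/2$. The constant $C_0$ does not depend on $L$, on $k$ or on the family.

For $k=0$, add the potential $R\,\mathbf 1(|M_W|>\theta)$ to each window. Remove $-v\tau_j+\sigma_j\tau_j$ from the bonds at the ends of the windows, at a cost $C(1+w)$ per window. Now (6a) applies, with the windows and the stretches between them as segments.

A reflected stretch of length $\ell$ differs from the original chain in one bond per segment, so it has $\mathcal E\ge\ell e_0-C(1+w)$. A window has $\mathcal E\ge Re_0+2\Delta_0-C(1+w)$ by (19). Since $1+w\ll\Delta_0$ by (13), we obtain (20). The unknown bulk energy $e_0$ has cancelled exactly.

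For the induction, observe that a level-$(k+1)$ window $W'$ contains $n+1$ level-$k$ windows $W_0,\dots,W_n$. Successive $M_{W_i}$ differ by at most $2/n$, and $M_{W'}=\frac12(M_{W_0}+M_{W_n})$. Let $Y=\min_i|M_{W_i}|$. If $Y>\theta_{k+1}$, then all the $M_{W_i}$ have the same sign. In that case $M_{W'}$ shares this sign, and $|M_{W'}|>\theta_{k+1}$.

Given a family of disjoint $W'$, measure the $2n$ level-$k$ cell averages in each, with

$$\rho^2=n\,\eta_k^2\,u^{-2\kappa}\,2^{-k/4}.$$

All $n+1$ inferred values of $M_{W_i}$ are accurate to within $\eta_k$, except with probability

$$q_k\le2(n+1)\exp(-u^{2\kappa}2^{k/4}/2).$$

In each $W'$, select the $W_i$ whose inferred value has the smallest modulus, provided this modulus is at most $\theta_k-\eta_k$. Otherwise select none. When the inference is accurate, a selected window has $|M_{W_i}|\le\theta_k$, and a selection is always made if $Y\le\theta_{k+1}$.

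Apply (20) to the selected family in each post-measurement state, and average over outcomes. Equation (7) accounts for the energy added by the measurement, and we obtain

$$H_L-Le_0+C_0\ge\sum_{W'}\big[\Delta_k\mathbf 1(Y\le\theta_{k+1})-\Gamma_{k+1}\big],\tag{21}$$

$$\Gamma_{k+1}=(\Delta_k+\Gamma_k)q_k+\frac{C(1+w)\,u^{2\kappa}\,2^{-k/2}}{c\,\theta^2}\le2^{-k/2}u^{-2\gamma}d_T\,\Delta_0 .\tag{22}$$

The last inequality follows from (13) and $c\ge R\theta/4$. Equation (21) implies (20) at level $k+1$, with $\Delta_{k+1}=\Delta_k-\Gamma_{k+1}$. The losses (22) are summable, so $\Delta_k\ge\Delta_0/2$ at all levels. (For a different quantum version of the Peierls argument, see Ref. [16].)

Long-range order now follows. In a ground state $\langle H_L\rangle-Le_0$ stays bounded. Tiling the chain with windows and letting $L\to\infty$ in (21) gives

$$\mathrm{Prob}(Y\le\theta_{k+1})\le2\Gamma_{k+1}/\Delta_0 .$$

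Sum this over $k$. Except with probability $Cu^{-2\gamma}d_T$, the nested windows starting at the origin all have $M_W$ of the same sign and of modulus greater than $\theta/2$.

In an ergodic state, the staggered average of $\tau_j$ over a long window converges to $D_T$ in mean square, and $M_W$ differs from it by at most $1/c$ in norm. By Chebyshev's inequality, $|M_W-D_T|\le\theta/4$ for long windows, except with probability $C/(c\theta)^2\le u^{-2\gamma}d_T$. Hence $|D_T|\ge\theta/4$. Translating by one site if necessary, take $D_T>0$. Then a single block satisfies

$$\mathrm{Prob}(M\le\theta/2)\le u^{-\gamma}d_T.\tag{23}$$

It remains to show that the spins dimerize on the other bonds. Put $\lambda=\theta/2$ and $\zeta=gu^{-\gamma+o(1)}$. Use (16) and (18), followed by (14) with $F=M-\lambda$ and $u'=u$. This gives

$$e_0\ge ve_T-\langle\Phi(M-\lambda)\rangle+\lambda D_S-\zeta.\tag{24}$$

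For an upper bound, measure $M$ in one block with $\rho^2=1/R$. For each outcome $x$, repeat the orbital state of that block periodically. Combine it with a spin ground state of alternation $|\langle\tilde M\rangle_x|/u$, dimerized oppositely. This trial state has energy per site at most

$$ve_T(x)-\Phi(\langle\tilde M\rangle_x)+G(2/u)+C(1+w)/R.$$

By convexity and (9), the Lipschitz constant of $\Phi$ on $[-2,2]$ is $\lesssim u^{-1/3}$. On averaging over $x$, we may therefore replace $\Phi(\langle\tilde M\rangle_x)$ by $\langle\Phi(M)\rangle$, with an error $\lesssim u^{-1/3}(R^{-1/2}+1/c)$. By (7) and (13), all errors are below $\zeta$, and so

$$e_0\le ve_T-\langle\Phi(M)\rangle+\zeta.\tag{25}$$

Convexity gives $\Phi(m)-\Phi(m-\lambda)\ge\Phi(\lambda)$ for $m\ge\lambda$. By (23) and the Lipschitz bound, the values $m<\lambda$ contribute at most $\zeta$. Comparing (24) with (25), we find

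$$\lambda D_S\le-\tfrac12\Phi(\lambda)+3\zeta .$$

Since $\Phi(\lambda)=gu^{-4\kappa/3+o(1)}\gg\zeta$, this gives $D_S\le-d_Su^{-\kappa/3+o(1)}$. As $\kappa$ is arbitrarily small, (5) is proved.

We now derive the single-chain properties, beginning with (8). Let

$$A(z)=\mathrm{Tr}_a\prod_j(z+2i\,\vec S_a\cdot\vec S_j)$$

with an auxiliary spin $\frac12$, and let $A_2(z)$ be the same expression with an auxiliary spin $1$. We use the following standard facts [17].

- These operators commute, and taking the adjoint replaces $z$ by $\bar z$.
- $A(i/2)$ is $i^L$ times the translation operator.
- At $y=\frac12$, $\partial_y\ln A(iy)=L(1-2\ln2)-2\sum\sigma_j$.
- They obey the fusion relation

$$A(z+\tfrac i2)\,A(z-\tfrac i2)=(1+z^2)^L+z^LA_2(z).\tag{26}$$

At $z=x+i/2$, each factor in $A_2$ is $(x^2+\frac94)^{1/2}$ times a unitary. Hence $z^LA_2(z)/(1+z^2)^L$ has norm at most $3$ on both edges of the strip $|\mathrm{Im}\,z|\le\frac12$. It is bounded inside and has a zero of order $L$ at the origin. By Schwarz's lemma, its norm on the real axis is at most $3\tanh^L(\pi x/2)$. Every eigenvalue of $A$ therefore obeys

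$$\ln|A(x\pm\tfrac i2)|\le b(x)\equiv\tfrac L2\ln(1+x^2)+\tfrac12\ln\big[1+3\tanh^L(\pi x/2)\big].$$

Let $Z(z)$ be the zero-free analytic function, positive on the real axis, for which $\ln|Z|$ is the harmonic extension of $b$. Its outward derivative at $i/2$ is

$$\partial_y\ln|Z|=-\int b(x)\,\frac{\pi\cosh\pi x}{\sinh^2\pi x}\,dx\ \ge\ L(1-2\ln2)-\frac3{L-1}.$$

The first part of $b$ is integrated by parts, and the second is bounded by substituting $\tanh(\pi x/2)$.

Thus $\psi=A/Z$ maps the strip into the unit disc, with $\psi(0)$ real and $\psi(i/2)=\pm e^{ik}$. The outward derivative of $\ln|\psi|$ at $i/2$ is at most $2\mathcal H$. Julia's lemma, transferred to the strip by the map $\tanh(\pi z/2)$, gives

$$\frac{|\psi(i/2)-\psi(0)|^2}{1-\psi(0)^2}\le\frac2\pi\,\mathcal H .$$

(If $\psi$ is a constant of modulus one, the two conclusions below are immediate.) The left side is at least $|\sin k|$, which proves (8). It is also at least $\frac14[1-\psi(0)^2]$, so

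$$\mathcal H\ge\frac\pi8(1-\mathcal T^2),\qquad \mathcal T=A(0)/Z(0),\qquad\|\mathcal T\|\le1.\tag{27}$$

To obtain (9), recall that $\mathcal T$ is the transfer matrix of the six-vertex model with weights $(1,1,2)$. This is equivalent to the critical four-state Potts model, and to the $q=4$ random-cluster model with edge weight $2$, on a square lattice wrapped along a diagonal [18]. Its leading eigenvector is the Heisenberg ground state. For even $j$, the projector $\sigma_j+\ln2$ inserts the Potts Kronecker symbol $\chi_D$ of a face diagonal $D$ lying along the row. Its expectation is $\frac14+\frac34\mathrm{Prob}(\text{the ends of }D\text{ are connected})$.

Let $\mathbb P_s$ be the random-cluster measure with edge weight $2+s$. Let $\Theta_s(\ell)$ be the difference, between wired and free boxes of radius $\ell$, in the probability that a central edge is open. We use two sets of rigorous results.

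- Chen *et al.* [19] proved that $\Theta_0(\ell)=\ell^{-1/2+o(1)}$. They also proved that the correlation length and the second derivative of the free energy are both $s^{-2/3+o(1)}$. The edge density under $\mathbb P_s$ is therefore $\frac12+s^{1/3+o(1)}$.
- Duminil-Copin and Manolescu [20] proved that $\Theta_s(\ell)\asymp\Theta_0(\ell)$ up to a length comparable to the correlation length. They also proved that, at $s=0$, two edges at distance $\ell$ have covariance $\asymp\Theta_0(\ell)^2$.

To pass from edges to diagonals, condition on the partition of the corners of a face induced by all edges other than its sides. The expected number of open sides and the expected number of connected diagonals are both strictly increasing in this partition. Indeed, if one partition joins corners that a finer one separates, planarity provides a configuration of the sides in which only the former connects a diagonal, and likewise the ends of a side.

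There are finitely many partitions. The two expectations therefore increase by comparable amounts when $\mathbb P_0$ is replaced by any dominating measure with the same conditional law in the face. Changing the edge weight by $s$ adds an error $O(s)$.

For the upper bound in (9), take an even $L\approx t^{-2/3}$ and $V=\sum_{j\ \rm even}\sigma_j$. Let $e^{\Lambda(t)}$ be the largest eigenvalue of $e^{tV/2}\mathcal T^2e^{tV/2}$. The function $\Lambda$ is convex, with $\Lambda(0)\le0$. Its derivative is $\sum_D(\langle\chi_D\rangle-\ln2)$, evaluated on a cylinder with extra edges of weight $e^t-1$ on the diagonals $D$.

Whenever an extra edge is open, declare open the two sides of its face that lead to the next row. These pairs of sides are disjoint. The modification changes the conditional law of a pair by $O(t)$. Raising the edge weight by $s$, on the other hand, raises the probability of each nontrivial increasing event of the pair by at least a constant times $s$. Coupling the heat-bath dynamics shows that the modified configuration is dominated by the model with $s=Ct$.

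Compare this model with a wired box of radius $t^{-2/3+o(1)}$. The results just quoted give $\Lambda'(t)\le Lt^{1/3-o(1)}$, and hence $\Lambda\le\Lambda_+\equiv Lt^{4/3-o(1)}$. It follows that $\mathcal T^2\le e^{\Lambda_+-tV}$. Since $\|tV\|\le tL\ll1$, Eq. (27) yields

$$\frac8\pi\mathcal H-tV\ge-\Lambda_+-(\Lambda_++tL)^2=-Lt^{4/3-o(1)} .$$

By (6b), this proves $G(t)\le t^{4/3-o(1)}$.

For the lower bound, condition $\mathbb P_0$ on the event that an edge $f$, at distance $r$ along a lattice axis, is open. The comparison above shows that one diagonal $D$ of the face at the origin has $\mathrm{Cov}(\chi_D,\chi_f)\ge r^{-1-o(1)}$. The Potts measure is reflection positive about diagonal lattice lines. Reflecting in the line perpendicular to $D$ and halfway to $f$ gives

$$\mathrm{Cov}(\chi_D,\chi_f)^2\le\mathrm{Cov}(\chi_D,\chi_{D'})\,\mathrm{Cov}(\chi_f,\chi_{f'}).$$

The image $D'$ lies in the same row as $D$. Hence $\langle\sigma_0\sigma_{2r}\rangle\ge r^{-1-o(1)}$ in the Heisenberg ground state.

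On a very long ring with ground state $|0\rangle$, let $X$ be the sum of $\sigma_j-\langle\sigma_j\rangle$ over the even bonds of an interval of $L$ sites. Let $X'$ be its translate by $2L$. Then $\langle XX'\rangle\ge L^{1-o(1)}$.

We separate low and high energies at $\Omega=L^{-1+\nu}$ with a smooth cutoff, as in Ref. [21]. The high-energy part of $\langle XX'\rangle$ is a time integral of $\langle[X(s),X']\rangle$ against a kernel bounded by $C_m|s|^{-1}(1+\Omega|s|)^{-m}$ for every $m$. The Lieb–Robinson bound makes this part smaller than any power of $L$. So the projection of $X|0\rangle$ onto excitation energies below $\Omega$ has norm at least $L^{1/2-o(1)}$. Call the normalized projection $|1\rangle$.

Use $(|0\rangle\pm|1\rangle)/\sqrt2$ as trial states for the perturbations $\mp tX$. The average of the two energy shifts is at most $\Omega/2-tL^{1/2-o(1)}$. By (6c) and (8), each shift is at least $-2LG(t)$ in the limit of a long ring. Choosing $L\approx t^{-2/3-\nu}$ gives $G(t)\ge t^{4/3+\nu}$ for small $t$. This completes the proof of (9).

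The result bears on materials in which the spin and pseudospin exchanges are very unequal. The softer sector carries the larger dimerization, with $|D_S/D_T|=(w/u)^{1/4}u^{o(1)}$. At fixed $J_2/K>x_0$, the spin and orbital order parameters decay with the powers $\frac38$ and $\frac18$ of $K/J_1$. At $J_2/K=x_0$ the first-order orbital exchange vanishes, yet the orbitals are dimerized by the spin response alone. In the sense of (20), a domain wall costs at least $(u/w)^{1/4}u^{-\varepsilon}$, however widely it is spread.

Our statements are asymptotic, and we have not estimated how large $J_1/K$ must be. We also do not prove a spectral gap or that there are exactly two ergodic ground states, and we do not treat the line $J_1=J_2$.

In conclusion, the alternating spin and orbital order found numerically in Ref. [2] is true long-range order in the unbounded region (4). Its order parameters and energy have the exponents (5), and the adjoining orbital ferromagnet ends at $J_2/K=\ln2-\frac14-(J_1/K)^{-1/3+o(1)}$. The step from (20) at one scale to all scales used only locality and the commutativity of the cell variables, so it should apply to other frustrated chains.

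**References**

[1] K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. **25**, 231 (1982).

[2] S. K. Pati, R. R. P. Singh and D. I. Khomskii, Phys. Rev. Lett. **81**, 5406 (1998).

[3] P. Azaria, A. O. Gogolin, P. Lecheminant and A. A. Nersesyan, Phys. Rev. Lett. **83**, 624 (1999); C. Itoi, S. Qin and I. Affleck, Phys. Rev. B **61**, 6747 (2000).

[4] Y. Yamashita, N. Shibata and K. Ueda, J. Phys. Soc. Jpn. **69**, 242 (2000).

[5] W. Zheng and J. Oitmaa, Phys. Rev. B **64**, 014410 (2001).

[6] A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. Lett. **78**, 3939 (1997).

[7] A. K. Kolezhuk and H.-J. Mikeska, Phys. Rev. Lett. **80**, 2709 (1998).

[8] B. Nachtergaele, R. Sims and A. Young, Ann. Henri Poincaré **23**, 393 (2022).

[9] M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020); J. E. Björnberg, P. Mühlbacher, B. Nachtergaele and D. Ueltschi, Commun. Math. Phys. **387**, 1151 (2021).

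[10] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).

[11] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).

[12] J. Sirker and G. Khaliullin, Phys. Rev. B **67**, 100408 (2003).

[13] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978). For its use with classical Peierls distortions, see E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[14] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[15] J. des Cloizeaux and J. J. Pearson, Phys. Rev. **128**, 2131 (1962).

[16] C. Yin and A. Lucas, arXiv:2603.13212.

[17] A. N. Kirillov and N. Yu. Reshetikhin, J. Phys. A **20**, 1565 (1987). For finite-size analysis through fusion relations, see A. Klümper and P. A. Pearce, Physica A **183**, 304 (1992).

[18] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982), Chap. 12.

[19] H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu and J. Xia, arXiv:2605.30030, Theorems 1.1 and 1.2.

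[20] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022), Secs. 1.3 and 5.

[21] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
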